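\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\def\eop{\hfill$\Box$}
\def\proof{{\em Proof: }}
\def\F{\mathbb{F}}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}\,}

\begin{document}

\title{Coupling matrices of prescribed density that synchronize better
than random coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu showed that changing a fraction $p$ of the entries of a coupling
matrix by small amounts can make its second smallest eigenvalue
$\lambda_2$ arbitrarily large. We study the best such perturbation.
With $n$ systems and couplings of strength at most $1$, the
perturbation has $\lambda_2\leq pn$, and random regular coupling falls
short of this bound by an amount of order $n^{1/2}$. We show that for
every fixed $0<p<1$ and all $n$, the shortfall can be reduced to
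$O(n^{7/18})$. It can be reduced to $O(n^{1/3}\log^2 n)$ when $p$
exceeds an absolute constant smaller than $\frac12$, and to
$O(n^{1/3})$ when $p$ is a dyadic rational. For $p<\frac12$ the
shortfall is always at least of order $n^{1/3}$. The optimal
$\lambda_2$ is therefore $pn-\Theta(n^{1/3})$ on a dense set of
densities in $(0,\frac12)$.
\end{abstract}

\section{Introduction}
Consider $n$ identical systems coupled according to
\begin{equation}
\dot{x}_i=f(x_i)-\sum_{j=1}^n G_{ij}Dx_j,\qquad i=1,\dots,n.
\end{equation}
We take $G$ in the class $W$ of symmetric matrices with vanishing row
sums and no positive entry off the diagonal. For suitable $D$ the array
synchronizes once the second smallest eigenvalue $\lambda_2(G)$ is
large enough \cite{wuchua}.

The main theorem of \cite{wu} says that for any $p,r>0$, a perturbation
$\Delta G\in W$ that uses a fraction $p$ of the possible couplings,
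each of strength at most $r$, can have arbitrarily large $\lambda_2$ as
$n\to\infty$. The perturbations in \cite{wu} are random. We ask how
large $\lambda_2(\Delta G)$ can be. By scaling we may take $r=1$. The
trace gives $\lambda_2(\Delta G)\leq pn$, and we write the optimum as
$pn-\delta(n,p)$.

Independent random edges give $\delta=o(n^{1/2+\epsilon})$
\cite{juhasz}. Random regular graphs have a shortfall of
$(2+o(1))\sqrt{p(1-p)n}$ \cite{he}, which has the order of the
Ramanujan bound. Better graphs are known at special densities. Complete
multipartite graphs have no shortfall at density $1-1/k$, and de Caen's
equiangular lines give order $n^{1/4}$ near density $\frac12$
\cite{decaen,jmtz}. Strongly regular graphs of Denniston type give
order $n^{1/3}$ when $1/p$ is a prime power \cite{denniston,dhjp,bxz}.
We know of no earlier bound below order $n^{1/2}$ for a general $p$.

In the other direction, a regular graph of density $p<\frac12$ has
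second adjacency eigenvalue at least of order $n^{1/3}$
\cite{balla,ihringer,rst}; see \cite{jty} for irregular graphs. Balla,
R\"aty, Sudakov and Tomon \cite{brst} conjectured that this order is
attained at every such density.

We prove the following, for an absolute constant $\eta>0$:
\[
\delta(n,p)=\begin{cases}
O(n^{7/18}) & \text{for every } 0<p<1,\\
O(n^{1/3}\log^2 n) & \text{for } (1-\eta)/2<p<1,\\
O(n^{1/3}) & \text{for dyadic rational } p.
\end{cases}
\]
Thus the shortfall of random coupling can be reduced by a fixed power
of $n$ at every density and every array size. For $p<\frac12$ the third
bound is optimal, and the second is optimal up to the logarithmic
factor. Throughout, $p$ is fixed and implied constants depend only
on $p$.

Our graphs are built from linear families of binary quadratic forms in
characteristic two. Such families underlie the maximal arcs of
Denniston \cite{denniston} and Mathon \cite{mathon,flx}. There all the
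forms have the same Arf invariant, and the density is a power of
$\frac12$. The new idea is to let the invariant vary, so that it
follows the signs of the Fourier coefficients of a Boolean function.
The mean of this function sets the density. Section \ref{sec:quad}
treats a fixed function, and Section \ref{sec:all} constructs functions
whose mean can be tuned to polynomial accuracy.

\section{The shortfall of $\lambda_2$}
\begin{definition}
Consider the matrices of order $n$ in $W$ whose off-diagonal entries
lie in $[-1,0]$, with at most $pn(n-1)$ of them nonzero. The shortfall
$\delta(n,p)$ is $pn$ minus the largest $\lambda_2$ of such a matrix.
\end{definition}
Since $\lambda_2(A+B)\geq\lambda_2(A)+\lambda_2(B)$ on $W$
\cite{wuchua}, the optimum is attained by the Laplacian matrix of a
graph with $\lfloor p\binom n2\rfloor$ edges, as observed in \cite{wu}.
We write $\lambda_2(H)$ for $\lambda_2$ of the Laplacian $L_H$ of a
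graph $H$, and $J$ for the all-ones matrix.

We use a theorem of Kyng, Luh and Song \cite{kls}. If $\xi_i$ are
independent scalar random variables with finite support and $u_i$ are
vectors, then some outcome satisfies
\begin{equation}\label{eq:kls}
\Big\|\sum_i(\xi_i-\mathbb{E}\xi_i)u_iu_i^T\Big\|\leq
4\Big\|\sum_i\mathrm{Var}(\xi_i)(u_iu_i^T)^2\Big\|^{1/2}.
\end{equation}
It allows us to spend a small unused part of the edge budget.

\begin{lemma}\label{lem:fill}
Let $H$ have $n$ vertices and $p_0\binom n2$ edges, where
$p_0\leq p<1$, and let $\lambda_2(H)\geq p_0n-\tau$ with $\tau\geq0$.
Then $\delta(n,p)\leq\tau+8\nu$, where $\nu=\sqrt{2n(p-p_0)/(1-p)}$.
\end{lemma}
\proof Put $p'=p-4\nu/n$. If $p'\leq p_0$, then $H$ itself suffices.
Otherwise add each missing edge independently with probability
$\rho=(p'-p_0)/(1-p_0)$. The expected Laplacian
$L_*=(1-\rho)L_H+\rho(nI-J)$ has trace $p'n(n-1)$, and
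$\lambda_2(L_*)\geq p'n-\tau$.

An edge contributes $uu^T$ with $|u|^2=2$, so the right side of
(\ref{eq:kls}) is at most $4\sqrt{2\rho n}\leq4\nu$. Hence some outcome
$L$ has $\|L-L_*\|\leq4\nu$. Since $L-L_*$ has rank at most $n-1$, we
get $\tr L\leq pn(n-1)$, so the budget is respected. Also
$\lambda_2(L)\geq pn-\tau-8\nu$. \eop

\section{A limit on the improvement}
The next result is a Laplacian version of the lower bounds cited above.
The use of the Schur product theorem comes from \cite{ihringer,brst}.

\begin{theorem}\label{thm:lower}
Let $0<p<\frac12$ and $c=p(1-p)(1-2p)/4$. Then $\delta(n,p)>cn^{1/3}$
for all large $n$.
\end{theorem}
\proof Write $\delta=\delta(n,p)$. Let $L$ be the Laplacian of an
optimal graph and put $\pi=\lambda_2(L)/n=p-\delta/n$. The matrix
$M=L-\pi(nI-J)$ is positive semidefinite, has zero row sums, and has
trace at most $\delta n$. Its off-diagonal entries equal $\pi$ or
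$\pi-1$, and both values satisfy
\[
x^3=(1-3\pi+3\pi^2)x-\pi(1-\pi)(1-2\pi).
\]
Since $\sum_{i\neq j}M_{ij}=-\tr M\leq0$, it follows that
\[
\sum_{i\neq j}M_{ij}^3\leq-n(n-1)\pi(1-\pi)(1-2\pi).
\]
The set $X=\{i:M_{ii}\leq\delta/c\}$ omits at most $cn$ indices. The
entrywise cube of $M$ is positive semidefinite, so
\[
0\leq\sum_{i,j\in X}M_{ij}^3\leq
\frac{\delta^3n}{c^2}+2cn^2-n(n-1)\pi(1-\pi)(1-2\pi).
\]
If $\delta\leq cn^{1/3}$, the right side is at most $(-c+o(1))n^2$.
This is impossible for large $n$. \eop

\section{Quadratic coupling}\label{sec:quad}
Let $\F$ be the field with $q=2^t$ elements. Let $\Tr:\F\to\F_2$ be the
trace, and put $e(u)=(-1)^{\Tr(u)}$. Squaring is an additive bijection
of $\F$, and $e(u^2)=e(u)$. The word ``linear'' will always mean
$\F_2$-linear.

A {\em form} is a polynomial $R(x,y)=Ax^2+Bxy+Cy^2$ over $\F$. It is
{\em nondegenerate} if $B\neq0$. Its {\em sign} is then
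$\sigma(R)=e(AC/B^2)$, which records its Arf invariant. Put $\bar a=a$
for $a\neq0$ and $\bar0=1$. Define a symmetric matrix indexed by $\F^3$
by
\[
E_R\big((a,x,y),(a',x',y')\big)=
e\big(R(x+x',y+y')/\overline{a+a'}\big).
\]
List $\F^3$ plane by plane ($a$ fixed), and list each plane line by
line ($y$ fixed). Let $X_n$ consist of the first $n$ points.

\begin{lemma}\label{lem:kernel}
Let $R$ be nondegenerate and $n\leq q^3$. The restriction of
$\sigma(R)E_R$ to $X_n$ has all eigenvalues at least $-2q$. Each of its
row sums is within $2q$ of $jq$, where $j=\lfloor n/q^2\rfloor$.
\end{lemma}
\proof Let $c\neq0$ and $u,v\in\F$. Since
$e(Ax^2/c)=e(\sqrt{A/c}\,x)$, the sum of $e(R(x,y)/c+ux+vy)$ over $x$
vanishes unless $y=(cu+\sqrt{Ac})/B$. Substitute this value and use
$e(v\sqrt{Ac}/B)=e(cAv^2/B^2)$. This gives
\begin{equation}\label{eq:gauss}
\sum_{x,y}e\big(R(x,y)/c+ux+vy\big)=\sigma(R)\,q\,e(cR^*),
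\qquad R^*=\frac{Cu^2+Buv+Av^2}{B^2}.
\end{equation}
The characters $e(\alpha a+ux+vy)$ form an eigenbasis of
$\sigma(R)E_R$. By (\ref{eq:gauss}) the eigenvalues are
\[
q\sum_a e(\alpha a+\bar aR^*)=
q\big(q\,\mathbf 1[\alpha=R^*]-1+e(R^*)\big)\geq-2q.
\]
This bound passes to principal submatrices.

By (\ref{eq:gauss}) with $u=v=0$, each of the $j$ complete planes
contributes exactly $q$ to a row sum. In the incomplete plane, at most
one complete line has a nonzero sum, and this sum is $\pm q$. Fewer
than $q$ points remain. \eop

For a real function $\phi$ on $\F_2^k$, write
\[
\phi(z)=\sum_\chi\hat\phi(\chi)(-1)^{\chi\cdot z},\qquad
\|\phi\|=\sum_{\chi\neq0}|\hat\phi(\chi)|.
\]
The mean of $\phi$ is $\hat\phi(0)$.

\begin{definition}
A function $\phi:\F_2^k\to\{0,1\}$ is admissible over $\F$ if there is
a linear map $\chi\mapsto R_\chi$ into the forms with the following
property: whenever $\chi\neq0$ and $\hat\phi(\chi)\neq0$, the form
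$R_\chi$ is nondegenerate and $\sigma(R_\chi)\hat\phi(\chi)<0$.
\end{definition}

\begin{lemma}\label{lem:graph}
Let $q\geq32$ and $q^3/8<n\leq q^3$. If $\phi$ is nonconstant and
admissible over $\F$, and $p-\epsilon\leq\hat\phi(0)\leq p$, then
\[
\delta(n,p)=O\big(q\|\phi\|+\sqrt{\epsilon n}\big).
\]
\end{lemma}
\proof The map $\chi\mapsto\Tr(R_\chi(x,y)/\bar a)$ is linear, so it
equals $\chi\cdot\ell(a,x,y)$ for some $\ell(a,x,y)\in\F_2^k$. For
$z,z'\in X_n$ put $N(z,z')=\phi(\ell(z+z'))$. Then $N$ is a symmetric
$0$-$1$ matrix, and on $X_n$
\[
N=\hat\phi(0)J-\sum_{\chi\neq0,\ \hat\phi(\chi)\neq0}
|\hat\phi(\chi)|\,\sigma(R_\chi)E_{R_\chi}.
\]
Let $H$ be the graph given by the off-diagonal entries of $N$. Its
Laplacian is the diagonal matrix of the row sums of $N$, minus $N$.

By Lemma \ref{lem:kernel}, these row sums are within $2q\|\phi\|$ of
\[
d_0=\hat\phi(0)n-jq\|\phi\|,\qquad\text{where } 4\leq j\leq q.
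\]
The same lemma gives $v^TNv\leq2q\|\phi\||v|^2$ when the entries of $v$
sum to zero. Hence $\lambda_2(H)\geq d_0-4q\|\phi\|$, and the average
degree $d=p_0(n-1)$ of $H$ satisfies
\[
d_0-2q\|\phi\|-1\leq d\leq d_0+2q\|\phi\|.
\]
Since $\phi$ takes both values $0$ and $1$, we have
$\|\phi\|\geq\frac12$. Thus $d\leq pn-1$, and so $p_0\leq p$. Moreover
\[
\lambda_2(H)\geq p_0n-6q\|\phi\|-1,\qquad
(p-p_0)n\leq\epsilon n+(q^2+2q)\|\phi\|+1.
\]
The result follows from Lemma \ref{lem:fill}. \eop

Next we show that the signs of a bounded family of forms can be chosen
freely.

\begin{lemma}\label{lem:signs}
Let $U\subseteq V$ be vector spaces over $\F_2$, and let $q$ be large
in terms of $\dim V$. Let $u\mapsto R_u$ be a linear map on $U$, with
$R_u$ nondegenerate for $u\neq0$. This map extends linearly to $V$ so
that the forms $R_v$, $v\in V\setminus U$, are nondegenerate and have
any prescribed signs.
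\end{lemma}
\proof Choose a basis $w_1,\dots,w_m$ of a complement of $U$. For
$v=u+\sum v_iw_i$, give $R_v$ the coefficients
\[
A_v=A_u+\sum v_i\alpha_i,\qquad B_v=B_u+\sum v_i\beta_i,\qquad
C_v=C_u+\sum v_i\gamma_i.
\]
First regard the $\alpha_i$ and $\beta_i$ as indeterminates. The map
$u\mapsto B_u$ is injective and each $v_i$ is $0$ or $1$. So the $B_v$
with $v\notin U$ are pairwise nonproportional polynomials of degree
one.

For a nonempty $Y\subseteq V\setminus U$, consider
$S_Y=\sum_{v\in Y}A_v/B_v^2$. Choose $i$ such that $v_i=1$ for some
$v\in Y$. The coefficient of $\alpha_i$ in $S_Y$ is
$\sum_{v\in Y,\,v_i=1}B_v^{-2}$. It is nonzero because its terms have
distinct poles.

The product of all the $B_v$ with $v\notin U$ and the numerators of all
the $S_Y$ is therefore a nonzero polynomial. Its degree is bounded in
terms of $\dim V$. For large $q$ we can choose $\alpha_i,\beta_i\in\F$
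at which it does not vanish. Then $B_v\neq0$ for $v\notin U$, and the
elements $A_v/B_v^2$, $v\notin U$, are linearly independent over
$\F_2$.

The trace pairing is nondegenerate. So for each $i$, the choice of
$\gamma_i$ lets us prescribe all the bits $\Tr(\gamma_iA_v/B_v^2)$,
$v\notin U$, at will. Finally,
\[
\Tr(A_vC_v/B_v^2)=\Tr(A_vC_u/B_v^2)+\sum_iv_i\Tr(\gamma_iA_v/B_v^2),
\]
and each $v\notin U$ has some $v_i=1$. Hence every choice of signs is
possible. \eop

\begin{theorem}\label{thm:dyadic}
If $0<p<1$ is a dyadic rational, then $\delta(n,p)=O(n^{1/3})$. If also
$p<\frac12$, then $\delta(n,p)=\Theta(n^{1/3})$.
\end{theorem}
\proof Fix $\phi:\F_2^k\to\{0,1\}$ with mean $p$. Lemma \ref{lem:signs}
with $U=0$ shows that $\phi$ is admissible for all large $q$. Choose
$q$ with $q^3/8<n\leq q^3$ and apply Lemma \ref{lem:graph} with
$\epsilon=0$. The second assertion follows from Theorem
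\ref{thm:lower}. \eop

\subsection{Example}
Let $p=\frac38$, and let $\phi$ be the indicator function of
$\{000,001,010\}$. Among the nonzero $\chi$, one has Fourier
coefficient $\frac38$ and six have coefficient $\pm\frac18$, so
$\|\phi\|=\frac98$. For large $n=q^3$, the graph $H$ in Lemma
\ref{lem:graph} is regular, of degree $d=\frac38n-\frac98n^{2/3}-1$. It
satisfies
\[
\lambda_2(H)\geq d-\tfrac94n^{1/3}.
\]
A random regular graph of the same degree has
$\lambda_2=d-(\frac{\sqrt{15}}4+o(1))n^{1/2}$.

In the same way, every dyadic $p$ is the limiting density of regular
graphs with second adjacency eigenvalue $O(n^{1/3})$. For $p<\frac12$
this is the order conjectured in \cite{brst}.

\section{Arbitrary densities}\label{sec:all}
For a general $p$, the error $\epsilon$ in Lemma \ref{lem:graph} must
be a negative power of $n$. Lemma \ref{lem:signs} cannot handle enough
forms for this. We instead construct functions with tunable mean whose
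Fourier signs follow a fixed quadratic pattern.

We use Spencer's theorem \cite{spencer,bn}. For an $m\times N$ matrix
$T$ with entries in $[-1,1]$ and $N\leq m$, some $\xi\in\{\pm1\}^N$ has
$\|T\xi\|_\infty=O(\sqrt{N\log(2m/N)})$. In particular,
\begin{equation}\label{eq:spencer}
\|T\xi\|_\infty\leq C_0(Nm)^{1/4}
\end{equation}
for an absolute constant $C_0$. The digit-by-digit rounding in the next
proof follows \cite{lsv}.

\begin{lemma}\label{lem:rows}
There is an absolute constant $0<\eta<\frac14$ with the following
property. Let $M=2^k$. For each nonzero $s\in\F_2^k$, let $b(s)$ be an
integer multiple of $2/M$ in $[0,2\eta]$. Then there are signs
$g(s,w)=\pm1$, for $s\neq0$ and $w\in\F_2^k$, such that $g(s,\cdot)$
has mean $b(s)$ and
\begin{equation}\label{eq:rows}
(-1)^{\psi\cdot\chi}\sum_{s\neq0}\sum_w
g(s,w)(-1)^{\psi\cdot s+\chi\cdot w}>0
\qquad\text{for all $\psi$ and all $\chi\neq0$.}
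\end{equation}
\end{lemma}
\proof Write $g(s,w)=(-1)^{s\cdot w}+2x(s,w)$, where $x$ is supported
on the pairs with $s\cdot w=1$. Start with the fractional choice
$x(s,w)=b(s)$ on these pairs. Then
\[
g(s,w)=(1-b(s))(-1)^{s\cdot w}+b(s),
\]
and the left side of (\ref{eq:rows}) equals $M(1-b(\chi))>M/2$. Row $s$
of $x$ has the integer sum $Mb(s)/2$, and the sum of all entries of $x$
is at most $\eta M^2$. We round $x$ to values in $\{0,1\}$ while
preserving the row sums.

Proceed for $i=k-1,\dots,1$. At step $i$ all entries are multiples of
$2^{-i}$ in $[0,1]$. Each row has an even number of entries that are
odd multiples of $2^{-i}$. Pair these entries within their rows. The
number $N$ of pairs is at most $\min(M^2,2^i\eta M^2)$. In each pair,
raise one entry by $2^{-i}$ and lower the other by $2^{-i}$. The new
entries are multiples of $2^{1-i}$ in $[0,1]$.

By (\ref{eq:spencer}), the directions can be chosen so that each of the
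$M^2$ sums $\sum x(s,w)(-1)^{\psi\cdot s+\chi\cdot w}$ changes by at
most $2^{1-i}C_0(2^i\eta)^{1/4}M$. Summing over $i$, the left side of
(\ref{eq:rows}) changes by at most an absolute constant times
$\eta^{1/4}M$. This is less than $M/2$ if $\eta$ is small enough. \eop

We now use this lemma at a sequence of scales. Given positive integers
$k_1\leq\dots\leq k_L$, put $M_i=2^{k_i}$ and $K=\sum k_i$. Split each
$s\in\F_2^K$ into consecutive blocks $s^1,\dots,s^L$ of these lengths.

\begin{lemma}\label{lem:tune}
Suppose that $M_1\geq6K/\eta$ and $2^{-K}\leq\beta\leq\eta$, and put
$\epsilon=2^{1-K}/M_L$. There is a function
$h:\F_2^K\times\F_2^K\to\{\pm1\}$ such that
\begin{enumerate}
\item[(a)] $\beta-\epsilon\leq\hat h(0,0)\leq\beta$;
\item[(b)] $(-1)^{\psi\cdot\chi}\hat h(\psi,\chi)\geq0$ for all
$\psi,\chi$;
\item[(c)] $\hat h(\psi,\chi)=0$ if $\chi$ has more than one nonzero
block;
\item[(d)] $\|h\|\leq1+\sum_iM_i$.
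\end{enumerate}
\end{lemma}
\proof For $0\leq j<K$ put $\omega_j=2^{-j}-2^{-K}$. Put
$\rho_j=2/M_i$, where block $i$ contains coordinate $j+1$. Choose
$c_0,\dots,c_{K-1}\geq0$ in turn, taking $c_j$ to be the largest
multiple of $\rho_j$ with
\[
c_0\omega_0+\dots+c_j\omega_j\leq\beta-2^{-K}.
\]
The slack after step $j$ is less than $\rho_j\omega_j$. In particular
the final slack is less than $\epsilon$. We have $c_0\leq\beta$. For
$j\geq1$ we have $\omega_{j-1}\leq3\omega_j$, so
$c_j\leq3\rho_{j-1}\leq6/M_1$. Thus $\sum_{j<K}c_j\leq2\eta$.

Put $c_K=1-\sum_{j<K}c_j>0$, and define
\[
b(s)=\sum_{j=0}^Kc_j\,\mathbf 1[s_1=\dots=s_j=0].
\]
The indicator of a subspace has nonnegative Fourier coefficients. So
the coefficients of $b$ are nonnegative, and their sum is $b(0)=1$. The
mean of $b$ is $2^{-K}+\sum_{j<K}c_j\omega_j$, which lies in
$[\beta-\epsilon,\beta]$.

If $s^i$ is the first nonzero block of $s$, then $b(s)$ depends only on
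$s^i$. It lies in $[0,2\eta]$, and it is a multiple of $2/M_i$ because
the $M_i$ are nondecreasing powers of two. Let $g_i$ be given by Lemma
\ref{lem:rows} for these values. Set $h(s,w)=g_i(s^i,w^i)$ for such
$s$, and set $h(0,w)=1$.

Let $\tilde g_i$ be $g_i$ minus its row means, extended by zero to
$s^i=0$. Then
\[
h(s,w)=b(s)+\sum_{i=1}^L
\mathbf 1[s^1=0,\dots,s^{i-1}=0]\,\tilde g_i(s^i,w^i).
\]
The rows of $\tilde g_i$ have mean zero. So the $i$th summand has
Fourier support where $\chi^i$ is the only nonzero block of $\chi$. By
(\ref{eq:rows}), its nonzero coefficients have sign
$(-1)^{\psi^i\cdot\chi^i}=(-1)^{\psi\cdot\chi}$. This proves (a), (b)
and (c).

The sum of the absolute values of the coefficients of the $i$th summand
is $\|\tilde g_i\|$. The function $\tilde g_i$ has $M_i^2$ Fourier
coefficients and mean square at most $1$. The Cauchy--Schwarz
inequality gives $\|\tilde g_i\|\leq M_i$, which proves (d). \eop

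\begin{theorem}\label{thm:main}
For every $0<p<1$ we have $\delta(n,p)=O(n^{7/18})$. If $p>(1-\eta)/2$,
then $\delta(n,p)=O(n^{1/3}\log^2n)$.
\end{theorem}
\proof We treat two cases, which together cover all $p$. In the first,
$p>(1-\eta)/2$ and we put $\kappa=1$. In the second, $p\leq\frac12$ and
we put $\kappa=-1$. In both cases $\mu=\kappa(1-2p)$ lies in
$(-1,\eta)$. Let $n$ be large, and choose $q=2^t$ with
$q^3/8<n\leq q^3$.

\medskip\noindent{\em Step 1: moving the mean to $\mu$.}
We choose $M_0=2^{k_0}$, a dyadic $b_0\in(-1,0]$ and
$\beta\in(0,\eta)$, all depending only on $p$, such that
\[
\beta=M_0\mu-(M_0-1)b_0.
\]
If $\mu>0$, take $M_0=1$ and $b_0=0$. Otherwise take $M_0$ with
$M_0(\mu+1)-1>\eta$. The right side then exceeds $\eta$ at $b_0=-1$ and
is nonpositive at $b_0=0$, so a suitable $b_0$ exists.

Fix a function $g_0:\F_2^{l}\to\{\pm1\}$ with mean $b_0$. Let $h$ come
from Lemma \ref{lem:tune}, with block lengths to be chosen below.
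Introduce variables $s^0\in\F_2^{k_0}$ and $w^0\in\F_2^{l}$, and define
\[
\Phi=b_0+\mathbf 1[s^0=0]\big(h(s,w)-b_0\big)
+\mathbf 1[s^0\neq0]\big(g_0(w^0)-b_0\big).
\]
This function takes the values $\pm1$. Its mean is
$\mu+(\hat h(0,0)-\beta)/M_0$, and $\|\Phi\|\leq\|h\|+O(1)$.

Index its Fourier coefficients by $(\psi^0,\chi^0,\psi,\chi)$. Since
$b_0\leq0$, each nonzero index in the support of $\hat\Phi$ is of one
of two kinds:
\begin{enumerate}
\item[(I)] $\chi^0=0$, the vector $\chi$ has at most one nonzero block,
and the coefficient has sign $(-1)^{\psi\cdot\chi}$;
\item[(II)] $\chi^0\neq0$ and $\psi=\chi=0$.
\end{enumerate}

Put $\phi=(1-\kappa\Phi)/2$. We apply Lemma \ref{lem:tune} with target
$\beta$ if $\kappa=-1$, and with target $\beta+\epsilon$ if $\kappa=1$.
Our choices below have $K\to\infty$, so both targets are allowed for
large $n$. In either case $p-\epsilon\leq\hat\phi(0)\leq p$, and $\phi$
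is nonconstant.

\medskip\noindent{\em Step 2: a criterion for admissibility.}
Suppose that a linear map $(\psi^0,\psi,\chi)\mapsto R$ has the
following property:
\begin{quote}
$(*)$ If $(\psi^0,\psi,\chi)\neq0$ and $\chi$ has at most one nonzero
block, then $R$ is nondegenerate and
$\sigma(R)=\kappa(-1)^{\psi\cdot\chi}$.
\end{quote}
Then $\kappa\sigma(R)\hat\Phi>0$ at the indices of kind (I).

Apply Lemma \ref{lem:signs} to the space $U$ of vectors $\psi^0$ inside
the space $V$ of pairs $(\psi^0,\chi^0)$. The dimension of $V$ depends
only on $p$. We obtain an extension from $U$ to $V$ with
$\kappa\sigma(R)\hat\Phi>0$ at the indices of kind (II). The two maps
agree on $U$, which is the intersection of their domains. They
therefore define one linear map on all indices, and $\phi$ is
admissible.

It remains to choose the block lengths and a map satisfying $(*)$. Let
$k$ be the least integer with $2^k\geq6t/\eta$, so that $2^k=O(t)$. In
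both cases we will have $K\leq t$ and $k_1\geq k$, and hence
$M_1\geq6K/\eta$.

\medskip\noindent{\em Step 3: the case $\kappa=1$.}
Take $L=\lfloor(t-k_0)/k\rfloor-1$ blocks of length $k$. Then
\[
t-k_0-2k<K\leq t-k_0-k.
\]
Let $e_1,\dots,e_t$ be a basis of $\F$ over $\F_2$, and let
$e_1^*,\dots,e_t^*$ be the dual basis for the trace pairing. Let
$\iota$ be an isomorphism from $\F_2^k$ onto the span of the last $k$
vectors $e_j$. Put
\[
\lambda=\sum_{j=1}^K\psi_je_j+\sum_{j=1}^{k_0}\psi^0_je_{K+j}
+\iota(\chi^1+\dots+\chi^L),\qquad
\gamma=\sum_{j=1}^K\chi_je_j^*,
\]
and
\[
R=\lambda^2x^2+\sqrt\lambda\,xy+\gamma y^2.
\]
This map is linear. At the indices in $(*)$ we have $\lambda\neq0$ and
$\sigma(R)=e(\lambda\gamma)=(-1)^{\psi\cdot\chi}$, so $(*)$ holds.

Here $\epsilon=2^{1-K-k}=O(t/q)$ and $\|\phi\|=O(L2^k)=O(t^2)$. Lemma
\ref{lem:graph} gives
\[
\delta(n,p)=O(qt^2+q\sqrt t)=O(n^{1/3}\log^2n).
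\]

\medskip\noindent{\em Step 4: the case $\kappa=-1$.}
Take $K=\lfloor t/2\rfloor-2-k_0$ and $k_L=\lceil t/6\rceil$. Split
$K-k_L$ into nondecreasing block lengths in $[k,2k)$. This is possible
for large $t$, and then also $k_L\geq2k$.

The function $B\mapsto\Tr(B^3)$ is a quadratic form on $\F$ over
$\F_2$. Its polar form is $\Tr((B^4+B)B'^2)$, whose radical
$\{B:B^4=B\}$ has dimension at most $2$. On a complement of the
radical, the quadratic form is an orthogonal sum of hyperbolic planes
and at most one anisotropic plane. There are thus at least
$(t-4)/2\geq K+k_0$ hyperbolic planes. Using their coordinates, we get
an injective linear map $(\psi^0,\psi,\chi)\mapsto B$ with
$\Tr(B^3)=\psi\cdot\chi$.

Fix $\theta\in\F$ with $\Tr(\theta)=1$, and put
\[
R=Bx^2+Bxy+(\theta B+B^4)y^2.
\]
This map is linear. For $B\neq0$ we have
$\sigma(R)=e(\theta+B^3)=-(-1)^{\psi\cdot\chi}$, so $(*)$ holds.

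Here $\epsilon=2^{1-K-k_L}=O(q^{-2/3})$ and
$\|\phi\|=O(q^{1/6}+t^3)=O(q^{1/6})$. Both terms in Lemma
\ref{lem:graph} are $O(q^{7/6})=O(n^{7/18})$. \eop

\medskip
We can now return to the perturbation problem of \cite{wu}. For any
$G\in W$, $r>0$ and $0<p<1$, there is a $\Delta G\in W$ whose
off-diagonal entries are $0$ or $-r$, with at most a fraction $p$ of
them nonzero, such that
\[
\lambda_2(G+\Delta G)\geq\lambda_2(G)+r\big(pn-O(n^{7/18})\big).
\]
Conversely, by Weyl's inequality every perturbation within this budget
has $\lambda_2(G+\Delta G)\leq\|G\|+r(pn-\delta(n,p))$. Suppose that
$\|G\|$ is bounded, as it is for nearest neighbor coupling, and that
$r$ is fixed. For dyadic $p<\frac12$ the best achievable value is then
$rpn-\Theta(n^{1/3})$.

\section{Comparison with other coupling graphs}
The synchronizability measure of \cite{wu} is the limiting ratio of
$\lambda_2$ to the average degree. It equals $1$ for all the graphs in
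Table \ref{tbl}, so it does not distinguish them. The shortfall does.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Coupling graph & Density & Shortfall\\ \hline\hline
Independent edges \cite{wu,juhasz} & any & $o(n^{1/2+\epsilon})$\\ \hline
Random regular \cite{he} & any & $\Theta(n^{1/2})$\\ \hline
Denniston type \cite{denniston,dhjp,bxz} & $1/p$ a prime power &
$O(n^{1/3})$, special $n$\\ \hline\hline
Theorem \ref{thm:main} & any & $O(n^{7/18})$\\ \hline
Theorem \ref{thm:main} & $p>(1-\eta)/2$ & $O(n^{1/3}\log^2n)$\\ \hline
Theorem \ref{thm:dyadic} & dyadic & $O(n^{1/3})$\\ \hline
\end{tabular}
\caption{Shortfall of $\lambda_2$ for several dense coupling graphs.}
\label{tbl}
\end{center}
\end{table}

The comparison concerns $\lambda_2$ alone. Our construction controls
only one end of the spectrum, and we claim no improvement for
synchronization criteria that also involve the largest eigenvalue.

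\section{Conclusions}
Random coupling does not maximize $\lambda_2$ at any fixed density.
Coupling built from quadratic forms reduces its shortfall by a power of
$n$. The optimal shortfall has order $n^{1/3}$ for dyadic $p<\frac12$,
and it is $n^{1/3+o(1)}$ for all $(1-\eta)/2<p<\frac12$. For the
remaining $p<\frac12$, we have shown only that it lies between orders
$n^{1/3}$ and $n^{7/18}$. The loss arises in Step 4, where the form
$\Tr(B^3)$ allows only about $t/2$ scales, compared with about $t$ in
Step 3. Whether the exponent $\frac13$ holds for every $p<\frac12$
remains open.

\begin{thebibliography}{99}

\bibitem{wuchua}
C.~W. Wu and L.~O. Chua, ``Synchronization in an array of linearly
coupled dynamical systems,'' {\em IEEE Trans. Circuits Syst. I},
vol.~42, pp.~430--447, 1995.

\bibitem{wu}
C.~W. Wu, ``Perturbation of coupling matrices and its effect on the
synchronizability in arrays of coupled chaotic systems,'' {\em Physics
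Letters A}, vol.~319, pp.~495--503, 2003.

\bibitem{juhasz}
F.~Juh\'asz, ``The asymptotic behaviour of Fiedler's algebraic
connectivity for random graphs,'' {\em Discrete Math.}, vol.~96,
pp.~59--63, 1991.

\bibitem{he}
Y.~He, ``Spectral gap and edge universality of dense random regular
graphs,'' arXiv:2203.07317.

\bibitem{decaen}
D.~de Caen, ``Large equiangular sets of lines in Euclidean space,''
{\em Electron. J. Combin.}, vol.~7, R55, 2000.

\bibitem{jmtz}
Z.~Jin, A.~Milojevi\'c, I.~Tomon, and S.~Zhang, ``From small
eigenvalues to large cuts, and Chowla's cosine problem,''
arXiv:2509.03490.

\bibitem{denniston}
R.~H.~F. Denniston, ``Some maximal arcs in finite projective planes,''
{\em J. Combin. Theory}, vol.~6, pp.~317--319, 1969.

\bibitem{dhjp}
J.~A. Davis, S.~Huczynska, L.~Johnson, and J.~Polhill, ``Denniston
partial difference sets exist in the odd characteristic case,''
{\em Finite Fields Appl.}, 2024.

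\bibitem{bxz}
J.~Bao, Q.~Xiang, and M.~Zhao, ``Partial difference sets with Denniston
parameters in elementary abelian $p$-groups,'' arXiv:2407.15632.

\bibitem{balla}
I.~Balla, ``Equiangular lines via matrix projection,''
arXiv:2110.15842.

\bibitem{ihringer}
F.~Ihringer, ``Approximately strongly regular graphs,'' {\em Discrete
Math.}, vol.~346, 2023.

\bibitem{rst}
E.~R\"aty, B.~Sudakov, and I.~Tomon, ``Positive discrepancy, MaxCut,
and eigenvalues of graphs,'' arXiv:2311.02070.

\bibitem{jty}
O.~Janzer, I.~Tomon, and F.~Yip, ``Tight bounds for positive
discrepancy via eigenvalues,'' arXiv:2609.37961.

\bibitem{brst}
I.~Balla, E.~R\"aty, B.~Sudakov, and I.~Tomon, ``Note on the second
eigenvalue of regular graphs,'' arXiv:2311.07629.

\bibitem{mathon}
R.~Mathon, ``New maximal arcs in Desarguesian planes,'' {\em J. Combin.
Theory Ser. A}, vol.~97, pp.~353--368, 2002.

\bibitem{flx}
F.~Fiedler, K.~H. Leung, and Q.~Xiang, ``On Mathon's construction of
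maximal arcs in Desarguesian planes,'' {\em Adv. Geom.}, special issue,
pp.~S119--S139, 2003.

\bibitem{kls}
R.~Kyng, K.~Luh, and Z.~Song, ``Four deviations suffice for rank 1
matrices,'' arXiv:1901.06731.

\bibitem{spencer}
J.~Spencer, ``Six standard deviations suffice,'' {\em Trans. Amer.
Math. Soc.}, vol.~289, pp.~679--706, 1985.

\bibitem{bn}
N.~Bansal and A.~Nikolov, ``Discrepancy theory: an algorithmic and
geometric perspective,'' arXiv:2608.00140.

\bibitem{lsv}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi, ``Discrepancy of
set-systems and matrices,'' {\em European J. Combin.}, vol.~7,
pp.~151--160, 1986.

\end{thebibliography}
\end{document}
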